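\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=35mm,bottom=30mm,left=20mm,right=20mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\im}{Im}

\title{Pl\"unnecke's Inequality and Vertex Disjoint Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pl\"unnecke's inequality states that a commutative graph whose $h$th magnification ratio is at least $\Delta^h$ has $i$th magnification ratio at least $\Delta^i$. We show that for $\Delta\geq1$ the same hypothesis yields vertex disjoint trees, one for every vertex of the bottom layer, each with at least $\lfloor\Delta^i\rfloor$ vertices in the $i$th layer and with all its leaves in the top layer. The case of integer $\Delta$ answers a question of Petridis. The bound is best possible for all $\Delta$, $h$ and $i$. We also allow each tree its own rate of growth, and obtain a necessary and sufficient condition for the existence of disjoint trees with prescribed numbers of leaves.
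\end{abstract}

\section{Introduction}\label{Introduction}

Pl\"unnecke's inequality controls the growth of commutative graphs, and through them the cardinality of iterated sumsets. Let $G$ be a directed graph with layers $V_0,\dots,V_h$, and write $\im^{(i)}(Z)$ for the set of vertices of $V_i$ that can be reached from $Z\subseteq V_0$. The magnification ratios of $G$ are
$$D_i(G)=\min_{\emptyset\neq Z\subseteq V_0}\frac{|\im^{(i)}(Z)|}{|Z|}.$$
Commutative graphs are defined in Section~\ref{Commutative Graphs}. The basic example has the sumsets $A,A+B,\dots,A+hB$ as its layers.

\begin{theorem}[Pl\"unnecke \cite{Plunnecke}]\label{Plunnecke}
If $G$ is a commutative graph and $D_h(G)\geq\Delta^h$, where $\Delta\geq0$, then $D_i(G)\geq\Delta^i$ for $1\leq i\leq h$.
\end{theorem}

For $\Delta=1$ Pl\"unnecke proved more: $G$ contains $|V_0|$ vertex disjoint paths from $V_0$ to $V_h$. The paths give every vertex of $V_0$ its own share of every layer, and so account for the inequality for all $Z$ and all $i$ at once. In the paper where he gave a new proof of Theorem~\ref{Plunnecke}, Petridis asked whether faster growth has a similar explanation \cite[Question 3.2]{Petridis}. If $D_h(G)\geq k^h$ for an integer $k$, must $G$ contain $|V_0|$ vertex disjoint trees, each with at least $k^i$ vertices in $V_i$?

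We prove that it must, and that $k$ need not be an integer. By a \emph{tree at} $u\in V_0$ we mean a union of directed paths from $u$ to $V_h$ in which every vertex other than $u$ has exactly one incoming edge. Its \emph{leaves} are its vertices in $V_h$. The single vertex $u$ counts as a tree with no leaves.

\begin{theorem}\label{Trees}
Let $G$ be a commutative graph with $D_h(G)\geq\Delta^h$ for a real $\Delta\geq1$. Then there are vertex disjoint trees $T_u$, one at each $u\in V_0$, such that
$$|T_u\cap V_i|\geq\lfloor\Delta^i\rfloor\qquad\text{for all }u\in V_0\text{ and }1\leq i\leq h.$$
\end{theorem}

This strengthens Theorem~\ref{Plunnecke}. The implication is immediate for integer $\Delta$, and for other values it follows by taking a Cartesian product (Section~\ref{Consequences}). We in fact prove a more general statement, in which the rate of growth depends on the root.

\begin{theorem}\label{Weighted Trees}
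Let $G$ be a commutative graph and let $t_u$, $u\in V_0$, be non-negative reals such that
$$|\im^{(h)}(Z)|\geq\sum_{u\in Z}t_u^h\qquad\text{for all }Z\subseteq V_0.$$
Then there are vertex disjoint trees $T_u$, one at each $u\in V_0$, such that $T_u$ has exactly $\lfloor t_u^h\rfloor$ leaves and $|T_u\cap V_i|\geq\lfloor t_u^i\rfloor$ for $1\leq i\leq h$.
\end{theorem}

When the $t_u^h$ are integers the hypothesis is also necessary, and for $h=1$ the statement is Hall's marriage theorem \cite{Hall}. None of the bounds in Theorem~\ref{Trees} can be raised, even by one.

\begin{theorem}\label{Sharp}
For every real $\Delta\geq1$ and every $h$ there is a commutative graph with $D_h(G)\geq\Delta^h$ that has the following property. For each $1\leq i\leq h$, every family of vertex disjoint trees, one at each vertex of $V_0$, has a member with at most $\lfloor\Delta^i\rfloor$ vertices in $V_i$.
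\end{theorem}

Theorem~\ref{Plunnecke} has been refined in several directions. Petridis showed that a set attaining one magnification ratio grows slowly in all later layers \cite{PetridisUpper}. Eliahou and Mazumdar used Macaulay's theorem to sharpen the resulting comparison between $|hB|$ and $|(h-1)B|$ \cite{EM}. There are also versions for different summands \cite{MPP}, for measure graphs \cite{BF} and for entropy \cite{NNZ}. These results compare the sizes of images and do not produce disjoint trees. As far as we know, Theorem~\ref{Trees} was previously available for graphs with several roots only in the two classical cases, $\lfloor\Delta^h\rfloor=1$ and $h=1$.

The proof has two parts. The first applies to every layered graph and shows that, if the trees do not exist, then there is a separating set of a special shape. It adapts the cascades that Gy\H{o}ri \cite{Gyori} introduced to prove the Gy\H{o}ri--Lov\'asz theorem on partitioning a $k$-connected graph into connected parts of prescribed sizes (see also \cite{Lovasz}, and \cite{HT} for an exposition). The second part shows that no such separating set exists under the hypothesis of Theorem~\ref{Weighted Trees}. It uses Theorem~\ref{Plunnecke} and a decomposition taken from \cite{PetridisUpper}.

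Section~\ref{Commutative Graphs} fixes the notation and lists the results we quote. Theorem~\ref{Weighted Trees}, and with it Theorem~\ref{Trees}, is proved in Section~\ref{Proof}. Section~\ref{Sharpness} contains the proof of Theorem~\ref{Sharp} and examples that rule out some stronger statements. Section~\ref{Consequences} collects consequences.

\section{Commutative Graphs}\label{Commutative Graphs}

We mostly follow the notation of \cite{Petridis}. Further background can be found in \cite{Ruzsa}.

\subsection{Definitions and notation}

A \emph{layered graph of level} $h\geq1$ is a finite directed graph whose vertex set is partitioned into layers $V_0,\dots,V_h$, and each of whose edges goes from some $V_i$ to $V_{i+1}$. Paths are always directed. A vertex lies \emph{below} $V_i$ if it belongs to $V_0\cup\dots\cup V_{i-1}$. For any set of vertices $X$ we write $\im(X)$ for the set of its out-neighbours, $\im^{(i)}(X)$ for the set of ends of paths with $i$ edges that start in $X$, and $\im^{(-i)}(X)$ for the set of starting points of such paths that end in $X$.

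A layered graph satisfies the \emph{upward condition} if, whenever $uv$ is an edge and $w_1,\dots,w_k$ are distinct out-neighbours of $v$, there are distinct vertices $v_1,\dots,v_k$ such that $uv_l$ and $v_lw_l$ are edges for all $l$. It satisfies the \emph{downward condition} if the same holds after all edges are reversed. It is \emph{commutative} if it satisfies both.

For finite non-empty sets $A$ and $B$ in a commutative group, the \emph{addition graph} has disjoint copies of $A,A+B,\dots,A+hB$ as layers, and $x$ is joined to a vertex $y$ of the next layer when $y-x\in B$. Addition graphs are commutative.

\subsection{Properties of commutative graphs}\label{Properties}

Besides Theorem~\ref{Plunnecke} we use three facts, all found in \cite[Sections 2 and 4]{Petridis}. Only the first is needed for Theorem~\ref{Weighted Trees}.

(1) The \emph{channel} between $X\subseteq V_0$ and $Y\subseteq V_j$ is the union of all paths from $X$ to $Y$. Every channel of a commutative graph is commutative.

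(2) Commutative graphs $G$ and $H$ of the same level have a commutative Cartesian product $G\times H$, and $D_i(G\times H)=D_i(G)D_i(H)$.

(3) For every positive rational $C$ and every $h$ there is a commutative graph $R_C$ of level $h$ with $D_i(R_C)=C^i$ and $|V_i|=C^i|V_0|$ for $1\leq i\leq h$.

\subsection{Menger's theorem}

Let $X$ and $Y$ be sets of vertices in a finite directed graph. Call $I\subseteq X$ \emph{linked} to $Y$ if there are $|I|$ vertex disjoint paths from $I$ to $Y$. Paths with one vertex are allowed.

\begin{lemma}[Menger \cite{Menger}, Perfect \cite{Perfect}]\label{Menger}
Suppose that every set meeting all paths from $X$ to $Y$ has at least $d$ elements. Then every linked subset of $X$ with at most $d$ elements is contained in a linked subset of $X$ with exactly $d$ elements.
\end{lemma}

Indeed, Menger's theorem gives one linked set with $d$ elements, and Perfect showed that the linked sets are the independent sets of a matroid.

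\section{Proof of the Main Theorem}\label{Proof}

\subsection{Outline of the proof}

Pl\"unnecke found his disjoint paths by combining Menger's theorem with a lower bound on the size of separating sets. For trees we need a substitute for each of the two. The separating sets that arise are of the following kind.

\begin{definition}
Let $\emptyset\neq Z\subseteq V_0$. A \emph{barrier} for $Z$ is a family of pairs $(S_u,i_u)$, $u\in Z$, where $S_u\subseteq V_1\cup\dots\cup V_h$ and $1\leq i_u\leq h$, such that
\begin{itemize}
\item[(B1)] every vertex of $S_u$ can be reached from $u$;
\item[(B2)] at most one vertex of $S_u$ lies below $V_{i_u}$;
\item[(B3)] every path from $Z$ to $V_h$ meets $\bigcup_{u\in Z}S_u$.
\end{itemize}
\end{definition}

The substitute for Menger's theorem does not require commutativity.

\begin{proposition}\label{Alternative}
Let $G$ be a layered graph of level $h$, and for each $u\in V_0$ let $0\leq d_u(1)\leq\dots\leq d_u(h)$ be integers. At least one of the following holds.
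\begin{itemize}
\item[(i)] There are vertex disjoint trees $T_u$, one at each $u\in V_0$, such that $T_u$ has exactly $d_u(h)$ leaves and $|T_u\cap V_i|\geq d_u(i)$ for $1\leq i\leq h$.
\item[(ii)] Some non-empty $Z\subseteq V_0$ has a barrier with $|S_u|\leq d_u(i_u)$ for all $u\in Z$, and with strict inequality for at least one $u$.
\end{itemize}
\end{proposition}

In a commutative graph a small barrier forces a small image.

\begin{proposition}\label{Barrier Bound}
If $G$ is a commutative graph of level $h$ and $(S_u,i_u)_{u\in Z}$ is a barrier for $Z$, then
$$|\im^{(h)}(Z)|\leq\sum_{u\in Z}|S_u|^{h/i_u}.$$
\end{proposition}

The exceptional vertex in (B2) is the reason why the bound on weighted separating sets in \cite{Petridis} does not suffice. There a vertex of $V_i$ weighs $\Delta^{-i}$, so that low vertices are heavy. Here the exceptional vertex must cost no more than a vertex of $V_{i_u}$.

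The main theorem follows quickly from the two propositions.

\begin{proof}[Proof of Theorem~\ref{Weighted Trees}]
Put $d_u(i)=\lfloor t_u^i\rfloor$. This is non-decreasing in $i$ when $t_u\geq1$ and is zero when $t_u<1$, so Proposition~\ref{Alternative} applies. If (ii) held, Proposition~\ref{Barrier Bound} would give
$$|\im^{(h)}(Z)|\leq\sum_{u\in Z}|S_u|^{h/i_u}<\sum_{u\in Z}d_u(i_u)^{h/i_u}\leq\sum_{u\in Z}t_u^h,$$
contrary to the hypothesis. Hence (i) holds.
\end{proof}

Theorem~\ref{Trees} is the case where every $t_u$ equals $\Delta$. We prove Proposition~\ref{Barrier Bound} in the next subsection and Proposition~\ref{Alternative} in the two after it.

\subsection{Barriers in commutative graphs}

We need a form of Pl\"unnecke's inequality in which the roots carry different weights. The partition in its proof is that of \cite[Section 2]{PetridisUpper}, made with the top layer in place of $V_1$.

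\begin{lemma}\label{Covering}
Let $H$ be a commutative graph with layers $V_0,\dots,V_j$, let $1\leq i<j$, and let $a_u$, $u\in V_0$, be non-negative reals. Suppose that
$$|Q|\leq\sum_{u\in\im^{(-i)}(Q)}a_u\qquad\text{for all }Q\subseteq V_i.$$
Then $|\im^{(j)}(V_0)|\leq\sum_{u\in V_0}a_u^{j/i}$.
\end{lemma}

\begin{proof}
Partition $V_0$ into sets $Z_1,\dots,Z_r$ as follows. Having chosen $Z_1,\dots,Z_{l-1}$, with union $Z_{<l}$, let $Z_l$ minimise
$$\frac{|\im^{(j)}(Z)\setminus\im^{(j)}(Z_{<l})|}{|Z|}$$
among non-empty $Z\subseteq V_0\setminus Z_{<l}$, and let $\beta_l$ be the minimum. Then
$$|\im^{(j)}(V_0)|=\sum_{l=1}^r\beta_l|Z_l|.$$
The set $Z_l\cup Z_{l+1}$ is a candidate at step $l$, and its ratio is a weighted average of $\beta_l$ and $\beta_{l+1}$. Hence $\beta_1\leq\dots\leq\beta_r$.

Let $H_l$ be the channel between $Z_l$ and $\im^{(j)}(Z_l)\setminus\im^{(j)}(Z_{<l})$, let $Q_l$ be its intersection with $V_i$, and put $b_l=\beta_l^{i/j}$. If $\beta_l>0$, then $H_l$ has bottom layer $Z_l$ and $D_j(H_l)=\beta_l$, so Theorem~\ref{Plunnecke} gives $|Q_l|\geq b_l|Z_l|$. This inequality is trivial if $\beta_l=0$.

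Every vertex of $Q_l$ can be reached from $Z_l$. None can be reached from $Z_{<l}$, because each leads to a vertex outside $\im^{(j)}(Z_{<l})$. So the $Q_l$ are disjoint and $\im^{(-i)}(Q_s\cup\dots\cup Q_r)\subseteq Z_s\cup\dots\cup Z_r$. The hypothesis now shows that
$$E_s:=\sum_{l=s}^r\sum_{u\in Z_l}(a_u-b_l)\geq0\qquad\text{for }1\leq s\leq r.$$
Let $\theta=j/i>1$ and $b_0=0$. By convexity $a^\theta-b^\theta\geq\theta b^{\theta-1}(a-b)$ for all $a,b\geq0$. Summation by parts therefore gives
$$\sum_{u\in V_0}a_u^\theta-\sum_{l=1}^r\beta_l|Z_l|\geq\theta\sum_{l=1}^rb_l^{\theta-1}\sum_{u\in Z_l}(a_u-b_l)=\theta\sum_{s=1}^r\bigl(b_s^{\theta-1}-b_{s-1}^{\theta-1}\bigr)E_s\geq0.\qedhere$$
\end{proof}

We apply the lemma one layer at a time. A root that has so far been charged with a single vertex has weight one, and raising to a power leaves that weight unchanged.

\begin{proof}[Proof of Proposition~\ref{Barrier Bound}]
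For $u\in Z$ and $1\leq j\leq h$ put
$$s_u(j)=|S_u\cap(V_1\cup\dots\cup V_j)|\qquad\text{and}\qquad a_u(j)=s_u(j)^{j/i_u}.$$
These numbers satisfy
\begin{equation}\label{Recursion}
a_u(1)=|S_u\cap V_1|\qquad\text{and}\qquad a_u(j)^{(j+1)/j}+|S_u\cap V_{j+1}|\leq a_u(j+1).
\end{equation}
Indeed, by (B2) we have $s_u(j)\in\{0,1\}$ for $j<i_u$. This gives the first relation, and also the second when $j+1<i_u$. When $j+1\geq i_u$ the second relation is an instance of $x^\gamma+y\leq(x+y)^\gamma$, which holds for $\gamma\geq1$ and non-negative integers $x,y$.

Let $S=\bigcup_{u\in Z}S_u$. Let $X_j$ be the set of $x\in\im^{(j)}(Z)$ such that every path from $Z$ to $x$ meets $S$, possibly at $x$ itself. For a set of vertices $Q$, let $P(Q)$ be the set of $u\in Z$ from which some vertex of $Q$ can be reached. We prove by induction on $j$ that
\begin{equation}\label{Shadow}
|Q|\leq\sum_{u\in P(Q)}a_u(j)\qquad\text{for all }Q\subseteq X_j.
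\end{equation}
For $j=1$ this follows from (B1) and \eqref{Recursion}, since $X_1=S\cap V_1$.

Suppose that \eqref{Shadow} holds for some $j<h$ and let $Q\subseteq X_{j+1}$. By (B1),
$$|Q\cap S|\leq\sum_{u\in P(Q)}|S_u\cap V_{j+1}|.$$
If $Q'=Q\setminus S$ is non-empty, let $H$ be the channel between $Z$ and $Q'$. Its bottom layer is $P(Q')$ and its top layer is $Q'$. Its $j$th layer is contained in $X_j$, because a path from $Z$ to that layer which avoided $S$ would extend to a path from $Z$ to $Q'$ avoiding $S$. Moreover every path from $Z$ to that layer lies in $H$. So \eqref{Shadow} is the hypothesis of Lemma~\ref{Covering} for the layers $j$ and $j+1$ of $H$, and we obtain
$$|Q'|\leq\sum_{u\in P(Q)}a_u(j)^{(j+1)/j}.$$
This is also true if $Q'$ is empty. Adding the two estimates and using \eqref{Recursion} completes the induction.

By (B3) we have $X_h=\im^{(h)}(Z)$. Since $a_u(h)=|S_u|^{h/i_u}$, the proposition is the case $j=h$, $Q=X_h$ of \eqref{Shadow}.
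\end{proof}

\subsection{Regions}\label{Regions}

For the rest of the section $G$ and the $d_u(i)$ are as in Proposition~\ref{Alternative}. We enlarge $G$ by attaching $d_u(h)$ \emph{dummy} vertices to each $u\in V_0$. A dummy vertex has a single incoming edge, from $u$, has no outgoing edge, and is regarded as a member of $V_h$. The original vertices are called \emph{real}. The dummy vertices allow all demands to be met at the outset, and the task will be to dispose of them.

In this subsection we fix $u\in V_0$, and $A$ and $A'$ denote sets of vertices whose intersection with $V_0$ is $\{u\}$. The \emph{boundary} of $U\subseteq A$ is
$$\partial_AU=(\im(U)\cap A)\setminus U.$$
For $1\leq i\leq h$ we call $U\subseteq A$ an \emph{$i$-region} of $A$ if $u\in U$, $U\cap V_h=\emptyset$ and no vertex of $\partial_AU$ lies below $V_i$. For example, $A\setminus V_h$ is an $i$-region. Let $\mu_i(A)$ be the least size of the boundary of an $i$-region of $A$. Three properties follow directly from the definitions.

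\begin{itemize}
\item[(R1)] An $i$-region of $A$ contains every vertex below $V_i$ that can be reached from $u$ by a path in $A$.
\item[(R2)] If $A\subseteq A'$ and $U\subseteq A'$, then $\partial_A(U\cap A)\subseteq A\cap\partial_{A'}U$. In particular an $i$-region of $A'$ intersects $A$ in an $i$-region of $A$.
\item[(R3)] If $A\subseteq A'$ and $i\leq i'$, then $\mu_i(A)\leq\mu_{i'}(A')$.
\end{itemize}

\begin{lemma}\label{Core}
Let $1\leq i\leq h$.
\begin{itemize}
\item[(a)] Among the $i$-regions of $A$ with boundary of size $\mu_i(A)$ there is one, $K_i(A)$, that is contained in all the others. Each of its vertices can be reached from $u$ by a path in $K_i(A)$.
\item[(b)] Suppose that $A\subseteq A'$ and $\mu_i(A)=\mu_i(A')$. Then $K_i(A)\subseteq K_i(A')$, with equality if and only if no vertex of $A'\setminus A$ belongs to $\im(K_i(A))$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $U$ and $W$ be $i$-regions of $A$. The boundaries of $U\cup W$ and $U\cap W$ lie in $\partial_AU\cup\partial_AW$, so both sets are $i$-regions. Writing $\overline U=U\cup\partial_AU$, we have $\overline{U\cup W}=\overline U\cup\overline W$ and $\overline{U\cap W}\subseteq\overline U\cap\overline W$. Hence
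$$|\partial_A(U\cup W)|+|\partial_A(U\cap W)|\leq|\partial_AU|+|\partial_AW|.$$
So the $i$-regions with boundary of size $\mu_i(A)$ are closed under intersection, and $K_i(A)$ exists. The vertices that can be reached from $u$ within $K_i(A)$ form an $i$-region whose boundary lies in that of $K_i(A)$. By minimality they make up all of $K_i(A)$.

(b) By (R2), $K_i(A')\cap A$ is an $i$-region of $A$ with boundary of size at most $\mu_i(A)$. It therefore contains $K_i(A)$. If no vertex of $A'\setminus A$ is in $\im(K_i(A))$, then $K_i(A)$ has the same boundary in $A'$ as in $A$, and so it contains $K_i(A')$. Otherwise its boundary in $A'$ has more than $\mu_i(A')$ elements, and so it differs from $K_i(A')$.
\end{proof}

The numbers $\mu_i(A)$ detect the trees we are looking for.

\begin{lemma}\label{Extraction}
Suppose that $A$ consists of real vertices and that $\mu_i(A)\geq d_u(i)$ for $1\leq i\leq h$. Then $A$ contains a tree at $u$ with exactly $d_u(h)$ leaves and at least $d_u(i)$ vertices in each $V_i$.
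\end{lemma}

\begin{proof}
Let $A^*$ be the set of vertices that can be reached from $u$ by a path in $A$. Suppose that $B$ meets every path in $A^*$ from $V_i$ to $V_h$. In bounding $|B|$ from below we may discard its vertices below $V_i$. The vertices that can be reached from $u$ in $A\setminus B$ then form an $i$-region of $A$ with boundary contained in $B$, and so $|B|\geq d_u(i)$. Thus Lemma~\ref{Menger} applies in the graph induced on $A^*$, with $X=A^*\cap V_i$, $Y=A^*\cap V_h$ and $d=d_u(i)$.

We construct linked sets $I_i\subseteq A^*\cap V_i$ with $|I_i|=d_u(i)$, starting from any such $I_1$. Given $I_i$ with $i<h$, take disjoint paths from $I_i$ to $V_h$ in $A^*$, and let $x^+$ be the vertex that follows $x\in I_i$ on its path. The vertices $x^+$ form a linked set of size $d_u(i)\leq d_u(i+1)$, which we extend to $I_{i+1}$.

Now keep one incoming edge from $A^*$ at every vertex of $A^*\setminus\{u\}$, choosing $xx^+$ at each vertex of the form $x^+$. The kept edges contain a unique path from $u$ to each vertex of $A^*$. The vertex $u$ and the paths that end in $I_h$ form a tree whose set of leaves is $I_h$. It contains every $I_i$, because the kept edges lead from each $x\in I_i$ through $x^+,x^{++},\dots$ to $I_h$.
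\end{proof}

\subsection{Packings and cascades}

For $u\in V_0$ and $1\leq n\leq d_u(h)$, let $\ell(u,n)$ be the least $i$ with $d_u(i)\geq n$. It is non-decreasing in $n$.

\begin{definition}
A \emph{packing} assigns to each $u\in V_0$ a chain of sets of vertices
$$\{u\}=A_{u,0}\subseteq A_{u,1}\subseteq\dots\subseteq A_{u,d_u(h)},$$
in such a way that sets belonging to different roots are disjoint and
$$\mu_{\ell(u,n)}(A_{u,n})\geq n\qquad\text{for }1\leq n\leq d_u(h).$$
\end{definition}

Packings exist, since $A_{u,n}$ may consist of $u$ and the first $n$ of its dummy vertices. In every packing (R3) gives
\begin{equation}\label{One Less}
\mu_{\ell(u,n)}(A)\geq n-1\qquad\text{whenever }A\supseteq A_{u,n-1}.
\end{equation}

Fix a packing and a vertex $z\notin V_0$. We call $z$ \emph{free} if it lies in none of the sets $A_{u,n}$. Otherwise $z\in A_{u,n}\setminus A_{u,n-1}$ for a unique pair $(u,n)$, and we call $u$ the \emph{owner} and $n$ the \emph{index} of $z$. Write $i=\ell(u,n)$. We call $z$ \emph{spare} if $\mu_i(A_{u,n}\setminus\{z\})\geq n$ and \emph{essential} otherwise. In the latter case $\mu_i(A_{u,n}\setminus\{z\})=n-1$ by \eqref{One Less}, and we put
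$$U(z)=K_i(A_{u,n}\setminus\{z\})\qquad\text{and}\qquad L(z)=U(z)\cup\partial_{A_{u,n}}U(z).$$
We must have $z\in L(z)$, or else $U(z)$ would be an $i$-region of $A_{u,n}$ with boundary of size $n-1$. Together with Lemma~\ref{Core}(a) this gives two facts about an essential vertex $z$.
\begin{itemize}
\item[(E1)] $L(z)\setminus U(z)$ consists of $z$ and $n-1$ other vertices. None of these other vertices lies below $V_{\ell(u,n)}$.
\item[(E2)] Every vertex of $L(z)$ can be reached from $u$ by a path in $L(z)$.
\end{itemize}

In order to give up $z$, its owner needs a new out-neighbour of $U(z)$. That vertex may in turn be essential to its own owner, and so on. The next definition records such a series of requests.

\begin{definition}
A \emph{cascade} in a packing is a sequence $z_0,\dots,z_p$ of vertices outside $V_0$ such that $z_0,\dots,z_{p-1}$ are essential, $z_1,\dots,z_p$ are real, and
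$$z_s\in\im\Bigl(\bigcup_{t<s}U(z_t)\Bigr)\setminus\bigcup_{t<s}L(z_t)\qquad\text{for }1\leq s\leq p.$$
\end{definition}

The terms of a cascade are distinct because $z_t\in L(z_t)$. One root may own many of them. The following lemma shows that it nevertheless contributes a single small set to a barrier.

\begin{lemma}\label{Uncrossing}
Consider a cascade all of whose terms are essential, and a root $u$ that owns at least one term. Let $U_u$ and $L_u$ be the unions of the sets $U(z)$ and $L(z)$, respectively, over the terms $z$ owned by $u$, and let $n$ be the largest index of these terms. Then $|L_u\setminus U_u|\leq n$, and at most one vertex of $L_u\setminus U_u$ lies below $V_{\ell(u,n)}$.
\end{lemma}

\begin{proof}
List the terms owned by $u$ as $y_1,\dots,y_q$, in order of non-increasing index. By (E1), $|L(y_1)|-|U(y_1)|=n$. We show that the difference does not grow as the remaining sets are added.

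Let $2\leq r\leq q$. Let $U$ and $L$ be the unions of the sets $U(y_t)$ and $L(y_t)$ over $t<r$. Put $U'=U(y_r)$ and $L'=L(y_r)$, let $m$ be the index of $y_r$, and write $A=A_{u,m}$, $i=\ell(u,m)$ and $W=U\cap U'$. Since $|L'|-|U'|=m$,
$$|L\cup L'|-|U\cup U'|=(|L|-|U|)+m-|(L\cap L')\setminus W|.$$
Each $y_t$ with $t\leq r$ has index at least $m$, so every out-neighbour of $U(y_t)$ in $A$ belongs to $L(y_t)$. It follows that $\partial_AW\subseteq(L\cap L')\setminus W$, and that every vertex of $\partial_AW$ lies in $L(y_t)\setminus U(y_t)$ for some $t\leq r$. It is therefore enough to prove that $|\partial_AW|\geq m$.

If no vertex of $\partial_AW$ lies below $V_i$, then $W$ is an $i$-region of $A$ and the bound holds by the definition of a packing. Suppose that some vertex does. By (E1) every such vertex is one of $y_1,\dots,y_r$, and none of these belongs to $A_{u,m-1}$. So by (R2), $W\cap A_{u,m-1}$ is an $i$-region of $A_{u,m-1}$, and its boundary is a proper subset of $\partial_AW$. That boundary has at least $m-1$ elements by \eqref{One Less}. Again $|\partial_AW|\geq m$, and the first assertion follows.

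For the second assertion, let $w$ be the last term of the cascade with owner $u$ and index $n$. Every other term $y$ owned by $u$ satisfies $L(y)\subseteq A_{u,n}\setminus\{w\}$. Indeed, either $y$ has a smaller index and $L(y)\subseteq A_{u,n-1}$, or $y$ has index $n$ and precedes $w$, so that $w\notin L(y)$. By (E2) and (R1), all vertices of $L(y)$ below $V_{\ell(u,n)}$ lie in $U(w)$. By (E1) the same is true of $L(w)\setminus\{w\}$. Hence $w$ is the only vertex of $L_u\setminus U_u$ that can lie below $V_{\ell(u,n)}$.
\end{proof}

It remains to find a cascade that cannot be continued.

\begin{proof}[Proof of Proposition~\ref{Alternative}]
Let $D$ be a minimal set of dummy vertices such that some packing uses no dummy vertex outside $D$. Suppose first that $D$ is empty, and take such a packing. If $n=d_u(i)\geq1$, then $\ell(u,n)\leq i$, and so $\mu_i(A_{u,d_u(h)})\geq n$ by (R3). Lemma~\ref{Extraction} gives (i).

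Suppose now that $D$ is non-empty and fix $z_0\in D$. From here on we consider only packings whose dummy vertices lie in $D$. By the minimality of $D$, the vertex $z_0$ is free in none of them. Define the \emph{rank} of a vertex $z$ in a packing to be
$$\begin{cases}
(n,|U(z)|)&\text{if $z$ is essential and has index $n$,}\\
(n,\infty)&\text{if $z$ is spare and has index $n$,}\\
(\infty,\infty)&\text{if $z$ is free.}
\end{cases}$$
Order ranks lexicographically. Order sequences of ranks lexicographically as well, a proper initial segment of a sequence being smaller than the sequence. There are finitely many packings and cascades. So we may choose a packing, and a cascade $z_0,\dots,z_p$ in it starting at $z_0$, for which the sequence of ranks is as large as possible. We claim that $z_p$ is essential.

\smallskip
\emph{The vertex $z_p$ is not spare.} Suppose that it is, with owner $u$ and index $n$. Delete $z_p$ from $A_{u,n}$ and leave all other sets alone. The result is a packing in which $z_p$ has a larger index or is free, so its rank has increased.

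Let $t<p$. The owner and index of $z_t$ are unchanged. Unless they are $u$ and $n$, the deletion has no effect on $z_t$. If they are, then $A_{u,n}\setminus\{z_t,z_p\}$ contains $A_{u,n-1}$, so by \eqref{One Less} and (R3) its value of $\mu_{\ell(u,n)}$ is still $n-1$. Since $z_p\notin L(z_t)$, the vertex $z_p$ is not an out-neighbour of $U(z_t)$ or of any subset of it. Lemma~\ref{Core}(b) shows that $U(z_t)$ is unchanged, and hence so is $L(z_t)$. Thus $z_0,\dots,z_p$ is a cascade in the new packing, with a larger sequence of ranks. This is a contradiction.

\smallskip
\emph{The vertex $z_p$ is not free.} Suppose that it is. Then $p\geq1$, so $z_p$ is real and $z_p\in\im(U(z_s))$ for some $s<p$. Let $u$ be the owner of $z_s$ and add $z_p$ to every $A_{u,n}$ with $n\geq1$. By (R3) the result is a packing.

Each $z_t$ with $t<p$ keeps its owner and index, and is unaffected if the owner is not $u$. If the owner is $u$, then by Lemma~\ref{Core}(b) one of three things happens:
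\begin{itemize}
\item $z_t$ becomes spare;
\item $z_t$ remains essential and $U(z_t)$ grows strictly;
\item $z_t$ remains essential, $z_p\notin\im(U(z_t))$, and both $U(z_t)$ and $L(z_t)$ are unchanged.
\end{itemize}
In the first two cases the rank of $z_t$ increases, and the third case does not occur for $t=s$. Let $t$ be least such that the rank of $z_t$ increases. Then $z_0,\dots,z_t$ is a cascade in the new packing, and its sequence of ranks is larger than the one we started with. This is again a contradiction.

\smallskip
So all terms of the cascade are essential. Let $Z$ be the set of their owners, and for $u\in Z$ define $U_u$ and $L_u$ as in Lemma~\ref{Uncrossing}. Every real out-neighbour of $\bigcup_{u\in Z}U_u$ lies in $\bigcup_{u\in Z}L_u$, since otherwise we could append it to the cascade and increase the sequence of ranks.

For $u\in Z$, let $n_u$ be the largest index of a term owned by $u$, let $i_u=\ell(u,n_u)$, and let $S_u$ be the set of real vertices in $L_u\setminus U_u$. No vertex of $S_u$ lies in $V_0$, because $u\in U_u$. Condition (B1) follows from (E2), and (B2) from Lemma~\ref{Uncrossing}. A path from $Z$ to $V_h$ in the original graph starts in $\bigcup U_u$ and ends outside it. Its first vertex outside $\bigcup U_u$ lies in some $L_u$, and hence in $S_u$. This is (B3), so we have a barrier for $Z$.

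Finally, Lemma~\ref{Uncrossing} gives $|S_u|\leq n_u\leq d_u(i_u)$. If $u$ is the owner of $z_0$, then $z_0\in L_u$, and $z_0\notin U_u$ because regions avoid $V_h$. As $z_0$ is not real, $|S_u|\leq n_u-1$ for this $u$. Hence (ii) holds.
\end{proof}

\section{Sharpness}\label{Sharpness}

\subsection{The size of the trees}

The graphs $R_C$ of Section~\ref{Properties} leave no room for larger trees.

\begin{proof}[Proof of Theorem~\ref{Sharp}]
Choose a rational $C\geq\Delta$ so close to $\Delta$ that $C^i<\lfloor\Delta^i\rfloor+1$ for $1\leq i\leq h$, and take $G=R_C$. Then $D_h(G)=C^h\geq\Delta^h$, while $|V_i|<(\lfloor\Delta^i\rfloor+1)|V_0|$. So one of any $|V_0|$ disjoint trees has at most $\lfloor\Delta^i\rfloor$ vertices in $V_i$.
\end{proof}

\subsection{The shape of the trees}

For an integer $\Delta=k\geq2$ one might hope for complete $k$-ary trees. They need not exist once $h\geq2$. The graph made of $k^h$ paths from a single root, with no other vertex in common, is commutative and has $D_h=k^h$, but it branches only at the root.

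Nor can we insist that the vertices other than the roots have at most $k$ outgoing edges in their trees. Let $h=2$, take a rational $C$ with $k^2-1\leq C^2<k^2$, and attach to each root of $R_C$ a new path with two edges. The resulting graph is commutative and has $D_2=C^2+1\geq k^2$. Among any $|V_0|$ disjoint trees, one has at most $k-1$ vertices in the middle layer of $R_C$. If each of them had at most $k$ outgoing edges in the tree, the tree would have at most $k(k-1)+1<k^2$ leaves.

\subsection{The role of commutativity}

Theorem~\ref{Trees} becomes false if commutativity is replaced by the conclusion of Theorem~\ref{Plunnecke}. Join each of two roots to the same four vertices, and give these four vertices disjoint sets of out-neighbours, of sizes $5,1,1,1$. This layered graph has $D_1=2$ and $D_2=4$. Of two disjoint trees, one misses the vertex with five out-neighbours and so has at most three leaves.

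\section{Consequences}\label{Consequences}

We first check that Theorem~\ref{Trees} contains Theorem~\ref{Plunnecke} for every $\Delta>0$. Suppose that $D_h(G)\geq\Delta^h$ and let $q\geq1/\Delta$ be an integer. Then $D_h(G\times R_q)\geq(q\Delta)^h$, and the disjoint trees in $G\times R_q$ show that
$$q^iD_i(G)=D_i(G\times R_q)\geq\lfloor(q\Delta)^i\rfloor.$$
Dividing by $q^i$ and letting $q\to\infty$ gives $D_i(G)\geq\Delta^i$. This is not a new proof of Pl\"unnecke's inequality, which was used in Lemma~\ref{Covering}.

Next, Theorem~\ref{Weighted Trees} determines exactly which numbers of leaves are possible.

\begin{corollary}\label{Hall Trees}
Let $G$ be a commutative graph of level $h$ and let $r_u$, $u\in V_0$, be non-negative integers. There are vertex disjoint trees $T_u$, one at each $u\in V_0$, with $r_u$ leaves respectively if and only if
$$|\im^{(h)}(Z)|\geq\sum_{u\in Z}r_u\qquad\text{for all }Z\subseteq V_0.$$
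When they exist, they can be chosen with $|T_u\cap V_i|\geq\lfloor r_u^{i/h}\rfloor$ for all $u$ and $i$.
\end{corollary}

\begin{proof}
The leaves of the trees with roots in $Z$ are distinct elements of $\im^{(h)}(Z)$, so the condition is necessary. For the rest apply Theorem~\ref{Weighted Trees} with $t_u=r_u^{1/h}$.
\end{proof}

For sumsets, the usual consequence of Pl\"unnecke's inequality is that $|hB|\geq\Delta^h|A|$ implies $|A+iB|\geq\Delta^i|A|$ for $1\leq i\leq h$. We can now divide these sums among the elements of $A$, consistently for all $i$.

\begin{corollary}\label{Sumsets}
Let $A$ and $B$ be finite non-empty sets in a commutative group and let $\Delta\geq1$. Suppose that $|X+hB|\geq\Delta^h|X|$ for all $X\subseteq A$, as is the case when $|hB|\geq\Delta^h|A|$. Then there are sets of $h$-tuples $W_a\subseteq B^h$, $a\in A$, such that for each $1\leq i\leq h$ the sets
$$\{a+b_1+\dots+b_i:(b_1,\dots,b_h)\in W_a\},\qquad a\in A,$$
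are pairwise disjoint and have at least $\lfloor\Delta^i\rfloor$ elements each.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{Trees} to the addition graph of $A$ and $B$. Let $W_a$ consist of the sequences of differences along the paths of $T_a$ from $a$ to its leaves. The displayed set is then $T_a\cap V_i$.
\end{proof}

\begin{remark}
Our proof gives no polynomial bound on the time needed to find the trees. For the Gy\H{o}ri--Lov\'asz theorem a polynomial time algorithm was found only recently \cite{HJKM}. We do not know whether there is one for Theorem~\ref{Trees}.
\end{remark}

\end{document}
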